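# The optimal rate of the time-step scheme for the viscous Vlasov equation

Claude

*Autonomous unpublished manuscript*

## Abstract

Bessi adapted the time-step scheme of Gomes and Valdinoci to a viscous version of the Vlasov equation. He used it to construct minimal characteristics when the potentials are $C^4$ and the final condition is Lipschitz and differentiable. We prove his theorem for every lower semicontinuous final condition and for potentials of any regularity $\alpha\in(-2,2]$, a range which includes the Coulomb interaction in dimensions two and three. We then determine the order of convergence of the scheme. After an explicit correction at the two endpoints, and a necessary smoothing when the potentials are singular, the error with time-step $\frac1n$ is $O(n^{-1-\alpha/2})$, uniformly over all final conditions and initial measures. The error per unit time is of second order as soon as the potentials are Lipschitz. Examples show that these rates are optimal.

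## Introduction

We consider a continuum of particles diffusing on the torus $\mathbf T^p$, subject to a time-periodic potential $V$ and a pair interaction $W$. Let $S_t=e^{t\Delta/2}$ be the heat semigroup. We measure the regularity of the potentials in the following spaces $\mathcal C^\alpha$.

- For $-2<\alpha<0$, $\mathcal C^\alpha$ consists of the integrable functions with $\|G\|_\alpha:=\sup_{0<t\le1}t^{-\alpha/2}\|S_t|G|\|_\infty<\infty$.
- $\mathcal C^0$ consists of the bounded Borel functions, with the sup norm.
- $\mathcal C^\alpha=C^{0,\alpha}$ for $0<\alpha\le1$, and $\mathcal C^\alpha=C^{1,\alpha-1}$ for $1<\alpha<2$.
- $\mathcal C^2$ consists of the continuous functions with $\|G\|_2:=\|G\|_\infty+\|\Delta G\|_\infty<\infty$.

For $-\min(p,2)<\alpha<0$, the space $\mathcal C^\alpha$ contains every function bounded by a multiple of $|x|^\alpha$. If $G$ depends on time, we set $[G]_\alpha=\max_{l\le2}\sup_t\|\partial_t^lG(t,\cdot)\|_\alpha$. Our hypotheses are that, for some $\alpha\in(-2,2]$ and $K>0$,

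1) $V\in C^2(\mathbf T,\mathcal C^\alpha)$ and $[V]_\alpha\le K$;

2) $W\in\mathcal C^\alpha$ is even and $\|W\|_\alpha\le K$.

For $\mu$ in the space $\mathcal M_1(\mathbf T^p)$ of probability measures, the mean field and the potential energy are
$$P^\mu(t,x)=V(t,x)+(W*\mu)(x),\qquad \mathcal P(t,\mu)=\int V(t,x)\,d\mu(x)+\frac12\iint W(x-y)\,d\mu(x)d\mu(y).$$
Given an integer $m\ge1$ and a function $U:\mathcal M_1(\mathbf T^p)\to(-\infty,+\infty]$ bounded from below, we set
$$\Lambda^mU(\mu)=\inf\left\{\int_{-m}^0\Big[\frac12\int|Y(t,x)|^2d\rho_t(x)-\mathcal P(t,\rho_t)\Big]dt+U(\rho_0)\right\}.\tag{1}$$
The infimum is over the *admissible pairs*. These consist of a weakly continuous curve $\rho$ of probability measures and a Borel field $Y\in L^2(dt\,d\rho_t)$ which solve, in the sense of distributions,
$$\partial_t\rho-\tfrac12\Delta\rho+\operatorname{div}(\rho Y)=0,\qquad\rho_{-m}=\mu.\tag{FP}$$
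We write $\frac12\Delta$ where [2] has $\Delta$, because this is the viscosity produced by the time-step. The corresponding Hamilton-Jacobi equation is
$$\partial_tu+\tfrac12\Delta u-\tfrac12|\nabla u|^2-P^{\rho_t}(t,x)=0,\qquad u(0,\cdot)=f.\tag{HJ}$$
By a solution we mean a distributional solution such that $u$ is bounded and $\nabla u$ is square integrable on each $[-m,-\epsilon]\times\mathbf T^p$, and $e^{-u(t,\cdot)}\to e^{-f}$ in $L^1$ as $t\to0$.

**Theorem 1.** *Let $U:\mathcal M_1(\mathbf T^p)\to(-\infty,+\infty]$ be lower semicontinuous. Then the following points hold.*

*1) The infimum in (1) is a minimum whenever it is not $+\infty$.*

*2) $\Lambda^{m+m'}U=\Lambda^m(\Lambda^{m'}U)$ for all $m,m'\ge1$.*

*3) Every minimal pair $(\rho,Y)$ of finite cost satisfies $Y=-\nabla u$, $dt\,d\rho_t$-almost everywhere. Here $u$ solves (HJ) for some $f:\mathbf T^p\to(-\infty,+\infty]$ with $0<\int e^{-f}dx<\infty$.*

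*4) If $U$ is $L$-Lipschitz for the 1-Wasserstein distance $d_1$, then $f$ can be taken $L$-Lipschitz.*

Theorem 1 of [2] deals with $C^4$ potentials and a final condition which is both Lipschitz and differentiable, and it gives $f\in L^\infty$. It is proved by letting the time-step tend to zero, along subsequences, in a scheme which comes from [11]. Our main result is the exact order of convergence of that scheme.

Throughout, $h=\frac1n$. We set $\mathcal P_n=\mathcal P$ if $\alpha\ge0$, and $\mathcal P_n(t,\mu)=\mathcal P(t,S_h\mu)$ if $\alpha<0$. Without this smoothing the scheme can be identically $-\infty$; see section 5. One step is
$$T^h_tU(\mu)=\inf_\gamma\left\{\iint\Big[\frac{|v|^2}{2h}+\log\gamma(x,v)\Big]\gamma(x,v)\,dv\,d\mu(x)+U(\mu*\gamma)\right\}+\frac p2\log(2\pi h)-h\mathcal P_n(t,\mu).$$
Here each $\gamma(x,\cdot)$ is a probability density on $\mathbf R^p$, and $\mu*\gamma$ is the law of $x-v$ under $\gamma(x,v)\,dv\,d\mu(x)$. We define
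$$\hat\Lambda^m_n=T^h_{-m}\circ T^h_{-m+h}\circ\dots\circ T^h_{-h},\qquad \Lambda^m_nU=\hat\Lambda^m_n\Big(U-\frac h2\mathcal P_n(0,\cdot)\Big)+\frac h2\mathcal P_n(0,\cdot).$$
For $\alpha\geq 0$, $\hat\Lambda_n^mU$ is the discrete value function of [2]. The operator $\Lambda_n^m$ is the same scheme, corrected at the two endpoints. Finally, let
$$\varepsilon_{m,n}=\frac1{n^{1+\alpha/2}}+\frac m{n^\beta},\qquad\beta=\begin{cases}1+\alpha/2&\text{if }-2<\alpha\le0,\\1+\alpha&\text{if }0\le\alpha\le1,\\2&\text{if }1\le\alpha\le2.\end{cases}$$
In section 1 we write all three value functions as infima over probability measures on paths. We call the minimizing measures *minimal characteristics*.

**Theorem 2.** *There is a constant $C$, depending only on $p$, $\alpha$ and $K$, for which the following points hold.*

*1) Let $U$ be any function bounded from below. For all $m,n\ge1$ and all $\mu$, the three values are finite or infinite together. When they are finite,*
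$$|\Lambda^m_nU(\mu)-\Lambda^mU(\mu)|\le C\varepsilon_{m,n},\qquad|\hat\Lambda^m_nU(\mu)-\Lambda^mU(\mu)|\le C\Big(\frac1n+\varepsilon_{m,n}\Big).\tag{2}$$

*2) If $\alpha>-p$, the first estimate is optimal. For $m=1$ the order $n^{-1-\alpha/2}$ is attained by a fixed potential, which is analytic if $\alpha=2$. Moreover, $\beta$ cannot be replaced by a larger exponent.*

*3) Fix $m$, $\mu$ and a lower semicontinuous $U$ with $\Lambda^mU(\mu)<\infty$. Both schemes have minimal characteristics $Q^n$. Any sequence of them is relatively compact in total variation, and its limit points are minimal for (1). If $U$ is convex and $W$ is negative semidefinite, then (1) has a unique minimal characteristic $Q$, and those of $\Lambda_n^m$ satisfy the relative entropy bound $H(Q^n|Q)\le C\varepsilon_{m,n}$.*

*4) Let $m$, $\mu$ and $U$ be as in the first sentence of 3), and let $\alpha>0$. Then*
$$\lim_{n\to\infty}n\big[\hat\Lambda^m_nU(\mu)-\Lambda^mU(\mu)\big]=\frac12\Big[\min_Q\mathcal P(0,Q_0)-\mathcal P(0,\mu)\Big],$$
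*where $Q$ ranges over the minimal characteristics of (1) and $Q_0$ is the final marginal. Every limit point of minimal characteristics of $\hat\Lambda^m_n$ attains this minimum.*

In 3), negative semidefinite means that $\iint W(x-y)\sigma(x)\sigma(y)\,dx\,dy\le0$ whenever $\sigma\in L^1$ has zero mean and the integral converges absolutely. The restriction in 2) matters only for $p=1$. Under the hypotheses of [2], the theorem says that the scheme has order one, and that the endpoint correction raises the order to two.

We compare this with earlier work. Feng and Nguyen [7] study the Hamilton-Jacobi equation on the space of measures, which we do not treat. For regular costs, optimality conditions like 3) of theorem 1 are standard in mean field control [3]; prescribed final measures are treated in [13] and [14]. Our proof of theorem 1 follows the approach to the Schrödinger problem described in [9] and [13].

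The closest result on the discretization is by Benamou, Carlier, Di Marino and Nenna [1]. They write this kind of scheme as an entropy minimization on paths, as we do, and prove $\Gamma$-convergence without a rate. For a different scheme and more general dynamics, Reisinger, Stockinger, Tsianni and Zhang [15] obtain order $\frac12$ in the linear-convex case, and order one if the value function is sufficiently regular. Estimate (2) needs neither convexity nor regularity of the value function.

When $W=0$ and $U$ is linear, the scheme is a Trotter product. Takanobu [17] estimated its kernel by means of Brownian bridges, and singular potentials are studied in [12]. Ganychenko and Kulik [10] obtain the weak rate $n^{-1}\log n$ for bounded measurable potentials and general Markov processes. Ferré and Stoltz [8] obtain second order for the principal eigenvalue with smooth potentials.

The paper is organized as follows. In section 1 we reduce the error of the scheme to that of the trapezoidal rule. In section 2, which contains the main estimate, we bound this error along Brownian bridges carrying a Feynman-Kac weight. We expand the weight in a series, each term of which is a mixture of concatenations of free bridges, so no time regularity of the mean field is needed. In section 3 we show that minimal characteristics are mixtures of weighted bridges, and we prove theorem 1. Sections 4 and 5 contain the upper and lower bounds of theorem 2.

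## §1. The time-step as a problem on paths

**Definitions.**

- $N_t$ is the centered Gaussian density of covariance $t\,Id$, and $\Theta_t$ is its periodization.
- $X_t$ is the canonical process on $C([-m,0],\mathbf T^p)$. By an increment of $X$ we always mean an increment of its lift to $\mathbf R^p$. The law of $X_t$ under $Q$ is $Q_t$.
- $R_\mu$ is the law of Brownian motion with initial distribution $\mu$, and $H$ is the relative entropy. We set $\mathcal A_\mu=\{Q:Q_{-m}=\mu,\ H(Q|R_\mu)<\infty\}$.
- On an interval with integer endpoints, $\tau_n$ is the measure of the trapezoidal rule. It gives mass $h/2$ to each endpoint and mass $h$ to each interior point of $h\mathbf Z$.
- For $Q\in\mathcal A_\mu$ we set
$$J(Q)=H(Q|R_\mu)-\int_{-m}^0\mathcal P(t,Q_t)\,dt,\qquad J_n(Q)=H(Q|R_\mu)-\int\mathcal P_n(t,Q_t)\,d\tau_n(t),$$
$$\hat J_n(Q)=J_n(Q)+\frac h2\big[\mathcal P_n(0,Q_0)-\mathcal P_n(0,\mu)\big].$$

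Lemma 3.1 will show that the first integral converges absolutely.

We use the standard properties of $H$ (see [5]): convexity, joint lower semicontinuity, compactness of sublevel sets, the chain rule, Pinsker's inequality, and
$$E_QF\le H(Q|R)+\log E_Re^F.\tag{1.1}$$
We also use Föllmer's theorem [9]. Every $Q\in\mathcal A_\mu$ has an adapted drift $b$, unique $dt\otimes Q$-almost everywhere, such that $X-\int b\,dt$ is a Brownian motion under $Q$. Moreover, $H(Q|R_\mu)=\frac12E_Q\int|b_t|^2dt$.

The two lemmas of this section are essentially known; compare [1].

**Lemma 1.1.** *If $Q\in\mathcal A_\mu$, there is an admissible pair with $\rho_t=Q_t$ and $\frac12\iint|Y|^2d\rho_tdt\le H(Q|R_\mu)$. Conversely, if $(\rho,Y)$ is admissible, there is $Q\in\mathcal A_\mu$ with $Q_t=\rho_t$ and $H(Q|R_\mu)\le\frac12\iint|Y|^2d\rho_tdt$.*

**Proof.** For the first statement take $Y(t,x)=E_Q[b_t|X_t=x]$, and use Itô's formula and Jensen's inequality.

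For the second, set $\rho^\epsilon=S_\epsilon\rho$ and $Y^\epsilon=S_\epsilon(Y\rho)/\rho^\epsilon$. This pair solves the Fokker-Planck equation, and by Jensen its kinetic energy does not exceed that of $(\rho,Y)$. Every spatial $C^k$ norm of $Y^\epsilon$ is square integrable in time. Hence the diffusion with drift $Y^\epsilon$ and initial law $S_\epsilon\mu$ has marginals $\rho_t^\epsilon$. By Girsanov's theorem, the entropy of its law with respect to $R_{S_\epsilon\mu}$ equals the kinetic energy of $(\rho^\epsilon,Y^\epsilon)$. These laws are tight by (1.1). Any limit point as $\epsilon\to0$ has the required properties, by lower semicontinuity. ∎

**Lemma 1.2.** *For every $U$ bounded from below, $\Lambda^mU(\mu)$, $\Lambda_n^mU(\mu)$ and $\hat\Lambda_n^mU(\mu)$ are the infima over $\mathcal A_\mu$ of $J(Q)+U(Q_0)$, $J_n(Q)+U(Q_0)$ and $\hat J_n(Q)+U(Q_0)$ respectively.*

**Proof.** The first assertion follows from lemma 1.1, and the second follows from the third. To prove the third, let $t_j=-m+jh$. Since
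$$\int\Big[\frac{|v|^2}{2h}+\log\gamma\Big]\gamma\,dv+\frac p2\log(2\pi h)=H(\gamma|N_h),$$
the value $\hat\Lambda^m_nU(\mu)$ is the infimum of
$$\sum_{j=0}^{mn-1}\Big[\int H(\gamma_j(x,\cdot)|N_h)\,d\mu_j(x)-h\mathcal P_n(t_j,\mu_j)\Big]+U(\mu_{mn}),\tag{1.2}$$
where $\mu_0=\mu$ and $\mu_{j+1}=\mu_j*\gamma_j$.

Given the $\gamma_j$, run the corresponding Markov chain and fill in its jumps with Brownian bridges. By the chain rule and the periodicity of $V$, the resulting measure $Q$ has $\hat J_n(Q)+U(Q_0)$ equal to (1.2).

Conversely, given $Q\in\mathcal A_\mu$, let $\gamma_j(x,\cdot)$ be the law of minus the increment on $[t_j,t_{j+1}]$, conditioned on $X_{t_j}=x$. Then $\mu_j=Q_{t_j}$. By the chain rule and convexity, the entropies in (1.2) add up to at most $H(Q|R_\mu)$. ∎

## §2. The trapezoidal rule along weighted bridges

In this section we work on $[0,1]\times\mathbf T^d$; later $d$ will be $p$ or $2p$. Constants depend only on $d$, $\alpha$ and $K$.

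**Definitions.**

- We set $a=\max(-\alpha/2,0)$. We set $\kappa=\frac12$ if $\alpha>0$ and $\kappa=0$ otherwise. Thus $a+\kappa<1$.
- $E^{xy}$ is the expectation for the Brownian bridge on $\mathbf T^d$ from $x$ at time $0$ to $y$ at time $1$.
- A *weight* is a pair $(\Phi,\tau)$, where $\tau$ is Lebesgue measure or $\tau_n$, and $\Phi$ is a complex Borel function with
$$\|S_r|\Phi(t,\cdot)|\|_\infty\le Kr^{-a}\qquad(0\le t\le1,\ 0<r\le1).$$
If $\tau=\tau_n$, we also require $h\sup|\Phi|\le K$. We write $A=\int\Phi(t,X_t)\,d\tau(t)$.
- For $G\in C^2([0,1],\mathcal C^\alpha)$, we set $G^n=G$ if $\alpha\ge0$ and $G^n=S_hG$ if $\alpha<0$. The quadrature error is
$$D(G)=\int_0^1G(t,X_t)\,dt-\int G^n(t,X_t)\,d\tau_n(t).$$
- $\Sigma_k=\{0<t_1<\dots<t_k<1\}$, with $t_0=0$ and $t_{k+1}=1$. For $0\le i\le k$, let $\xi_i$ be the increment of $X$ on $[t_i,t_{i+1}]$, and set
$$\ell_i=t_{i+1}-t_i,\qquad\zeta_i=|\xi_i|/\sqrt{\ell_i},\qquad M_i=(1+\zeta_i)^3\ell_i^{-\kappa}\ge1.$$

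For both choices of $\tau$ we have the expansion
$$e^A=e_0\sum_{k\ge0}\int_{\Sigma_k}\prod_{i=1}^k\Psi(t_i,X_{t_i})\,d\tau^{\otimes k}.\tag{2.1}$$
For Lebesgue measure, $e_0=1$ and $\Psi=\Phi$. For $\tau_n$, we have $e_0=e^{\frac h2[\Phi(0,X_0)+\Phi(1,X_1)]}$ and $\Psi=(e^{h\Phi}-1)/h$, and (2.1) is the expansion of a finite product. In either case $|e_0|\le e^K$ and $|\Psi|\le e^K|\Phi|$.

Our first lemma is a variant of Khas'minskii's argument (see [16]).

**Lemma 2.1.** *For every weight and all $x,y$,*
$$\sum_{k\ge0}\int_{\Sigma_k}E^{xy}\Big[\prod_{i=1}^k|\Phi(t_i,X_{t_i})|\sum_{i=0}^kM_i\Big]d\tau^{\otimes k}\le C.$$

**Proof.** We have $\sum M_i\le(k+1)\prod M_i$ and $(1+|\xi|/\sqrt\ell)^3N_\ell(\xi)\le CN_{2\ell}(\xi)$. Since $\Theta_1$ is bounded away from zero, the expectation is at most
$$C^{k+1}\int\prod_{i=0}^k\ell_i^{-\kappa}\Theta_{2\ell_i}(x_{i+1}-x_i)\prod_{i=1}^k|\Phi(t_i,x_i)|\,dx_1\dots dx_k,$$
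where $x_0=x$ and $x_{k+1}=y$.

Choose $j$ with $\ell_j\ge\frac1{k+1}$. The factor $\ell_j^{-\kappa}\Theta_{2\ell_j}$ is at most $C(k+1)^{(d+1)/2}$. After bounding it, integrate in the order $x_j,x_{j-1},\dots,x_1$, and then in the order $x_{j+1},\dots,x_k$. By the definition of a weight, the result is at most $C^{k+1}\prod_{i\ne j}\ell_i^{-a-\kappa}$.

For fixed $j$, take the lengths $\ell_i$ with $i\ne j$ as coordinates on $\Sigma_k$. For $\lambda>0$ we have $1\le e^\lambda\prod_{i\ne j}e^{-\lambda\ell_i}$. Thus the $k$-th term of the series is at most
$$(k+1)C^{k+1}e^\lambda\Big(\int_0^\infty\ell^{-a-\kappa}e^{-\lambda\ell}d\ell\Big)^k.$$
This also holds for $\tau_n$, because the integrand is decreasing and so dominates its right Riemann sums. The integral tends to zero as $\lambda\to\infty$, so the series converges for a large fixed $\lambda$. ∎

We apply (2.1) and the lemma to multiples of $|\Phi|$, and use $E^{xy}e^A\,E^{xy}e^{-A}\ge1$. This gives
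$$E^{xy}e^{\lambda\int|\Phi(t,X_t)|d\tau}\le C_\lambda\quad(\lambda>0),\qquad C^{-1}\le E^{xy}e^A\le C\quad\text{for real }\Phi.\tag{2.2}$$
For Lebesgue measure, the same proof gives (2.2) on any interval of length between $\epsilon$ and $m$, with constants depending also on $\epsilon$ and $m$.

**Lemma 2.2.** *Fix a point of $\Sigma_k$, and let $\mathcal F$ be generated by $\xi_0,\dots,\xi_k$. Then*
$$|E^{xy}[D(G)|\mathcal F]|\le C[G]_\alpha\,h^{1+\alpha/2}\sum_{i=0}^kM_i.$$

**Proof.** We can suppose $[G]_\alpha\le1$, so that $[G^n]_\alpha\le1$ too. We shall use the heat estimates
$$\|\nabla^NS_\sigma F\|_\infty\le C\|F\|_\alpha\,\sigma^{(\alpha-N)/2},\qquad0<\sigma\le2,\quad\max(\alpha,0)\le N\le6,\tag{2.3}$$
where $\nabla^2$ must be replaced by $\Delta$ if $N=\alpha=2$. For $\alpha\le0$ they follow from $S_\sigma=S_{\sigma/2}S_{\sigma/2}$. For $0<\alpha<2$ they are the usual Hölder estimates. For $\alpha=2$ and $N\ge3$ they follow from $\nabla^NS_\sigma F=-\frac12\int_\sigma^\infty\nabla^NS_r\Delta F\,dr$.

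Given $\mathcal F$, the path is a concatenation of Euclidean Brownian bridges. Let $\delta(t)$ be the distance from $t$ to $\{t_0,\dots,t_{k+1}\}$. On the interval $(t_i,t_{i+1})$ we drop the index from $\ell,\xi,\zeta,M$. There $X_t$ is the projection of a Gaussian with mean $z(t)$ and covariance $\sigma(t)Id$, where
$$z'=w:=\xi/\ell,\qquad\sigma(t)=(t-t_i)(t_{i+1}-t)/\ell.$$
Note that
$$\delta/2\le\sigma\le\delta\le\ell,\qquad|\sigma'|\le1,\qquad\sigma''=-2/\ell,\qquad|w|=\zeta\ell^{-1/2}.$$

**Step 1.** We dispose of the smoothing. If $\alpha<0$, (2.3) gives
$$\|S_\sigma(G-G^n)\|_\infty\le C\min(\sigma^{\alpha/2},h\sigma^{\alpha/2-1}).$$
The integral of the right side over $(t_i,t_{i+1})$ is at most $Ch^{1+\alpha/2}$. Hence, for every $\alpha$, it remains to estimate the error of the trapezoidal rule for
$$g(t)=E^{xy}[G^n(t,X_t)|\mathcal F].$$

**Step 2.** We estimate the derivatives of $g$. On $(t_i,t_{i+1})$ we have $g(t)=\omega(t,t)$, where $\omega(t,r)=[S_{\sigma(t)}G^n(r,\cdot)](z(t))$. We claim that, for $l\le2$,
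$$|\partial_r^l\omega|\le C\delta^{-a},\qquad|\partial_t^j\partial_r^l\omega|\le CM\delta^{\alpha/2-j}\quad(j=1,2,3).\tag{2.4}$$
The first bound is immediate. The derivative in the second is a linear combination of terms
$$(\sigma')^{j_1}(\sigma'')^{j_2}\Delta^{j_1+j_2}(w\cdot\nabla)^{j_3}S_\sigma\partial_r^lG^n,\qquad j_1+2j_2+j_3=j.$$
Whenever (2.3) applies, such a term is at most
$$C\zeta^{j_3}\ell^{-j_2-j_3/2}\sigma^{\alpha/2-j_1-j_2-j_3/2}\le C\zeta^{j_3}\sigma^{\alpha/2-j}.$$
It can fail to apply only if $\alpha>1$, $j_1=j_2=0$ and $j\le2$. In that case $\partial_r^lG$ is Lipschitz, and the term is at most
$$C\zeta^j\ell^{-j/2}\sigma^{-(j-1)/2}\le C\zeta^j\ell^{-1/2}\sigma^{1-j}\le CM\sigma^{\alpha/2-j}.$$
This proves (2.4).

Write $g''=q_1+q_2$, with $q_1=(\omega_{tt}+2\omega_{tr})(t,t)$ and $q_2=\omega_{rr}(t,t)$. By (2.4),
$$|g'|\le CM\delta^{\alpha/2-1},\qquad|q_1'|\le CM\delta^{\alpha/2-3},\qquad|q_2|\le C\delta^{-a}.\tag{2.5}$$

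**Step 3.** Call a cell $[jh,(j+1)h]$ *near* if its distance from $\{t_0,\dots,t_{k+1}\}$ is less than $h$. There are at most $3(k+2)$ near cells. The error on each is at most $h$ times the oscillation of $g$ on it.

If $\alpha\le0$, then $|g|\le\sup|G^n|\le Ch^{\alpha/2}$. So the near cells contribute at most $C(k+1)h^{1+\alpha/2}$.

If $\alpha>0$, then $g$ is continuous on $[0,1]$. By (2.5) the near cells contribute at most
$$h\int_{\{\delta\le2h\}}|g'|\,dt\le Ch^{1+\alpha/2}\sum_iM_i.$$

**Step 4.** The other cells in $(t_i,t_{i+1})$, if there are any, form an interval $[s,s']$ on which $\delta\ge h$. Set $k_h(t)=\frac12(t-jh)((j+1)h-t)$ on the cell $[jh,(j+1)h]$. The trapezoidal error on $[s,s']$ is $-\int_s^{s'}k_hg''dt$.

The mean of $k_h$ on each cell is $h^2/12$. Thus $k_h=h^2/12+\chi'$, where $\chi$ vanishes on $h\mathbf Z$, $|\chi|\le h^3$ and $|\chi'|\le h^2$. Integrating by parts, the error equals
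$$-\frac{h^2}{12}[g'(s')-g'(s)]+\int_s^{s'}\chi q_1'\,dt-\int_s^{s'}\chi'q_2\,dt.$$
By (2.5), its absolute value is at most
$$CMh^2h^{\alpha/2-1}+CMh^3\int_h^\infty\delta^{\alpha/2-3}d\delta+Ch^2\le CMh^{1+\alpha/2}.$$
Summing over $i$ ends the proof. ∎

**Proposition 2.3.** *For every weight and all $x,y$,*
$$|E^{xy}[D(G)e^A]|\le C[G]_\alpha\,h^{1+\alpha/2}.$$

**Proof.** Insert (2.1). Fubini's theorem applies by (2.2) and the Cauchy-Schwarz inequality. The product in the $k$-th term is $\mathcal F$-measurable, so we can replace $D(G)$ by $E^{xy}[D(G)|\mathcal F]$. Now apply lemma 2.2, and then lemma 2.1 to $e^K\Phi$. ∎

When the endpoints have regular densities, translation invariance gives a better rate.

**Proposition 2.4.** *Let $0<\alpha\le1$. Suppose that $\varphi$, $\psi$ and all the $\Phi(t,\cdot)$ have $\mathcal C^\alpha$ norm at most $K$, and let $\tau$ be Lebesgue measure or $\tau_n$. Then*
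$$\mathcal E(G):=\iint\varphi(x)\psi(y)\Theta_1(y-x)E^{xy}[D(G)e^A]\,dx\,dy$$
*satisfies $|\mathcal E(G)|\le C[G]_\alpha h^{1+\alpha}$.*

**Proof.** **Step 1.** We show that, for $\nu\in\{0,2\}$, $F\in C^2([0,1],\mathcal C^\nu)$ and $e\in\mathbf R^d$,
$$|\mathcal E(F(\cdot,\cdot+e))-\mathcal E(F)|\le C|e|^\alpha h^{1+\nu/2}[F]_\nu.\tag{2.6}$$
Brownian motion with uniform initial law is translation invariant. So translating $F$ by $e$ is the same as translating $\varphi$, $\psi$ and $\Phi$ by $-e$. This changes each of them by at most $C|e|^\alpha$ in the sup norm. The changes in $\varphi$ and $\psi$ are controlled by proposition 2.3, used with exponent $\nu$.

For $\Phi$, let $\Phi'$ be its translate, $A'$ the corresponding functional, and $\eta=\sup|\Phi'-\Phi|\le2K$. We may assume $\eta>0$. By proposition 2.3, the entire function
$$z\mapsto E^{xy}\big[D(F)e^{A+z(A'-A)/\eta}\big]$$
is bounded by $Ch^{1+\nu/2}[F]_\nu$ on $|z|\le2K+1$. By Cauchy's estimate, its values at $0$ and $\eta$ differ by at most $C\eta h^{1+\nu/2}[F]_\nu$. This proves (2.6).

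**Step 2.** Let $\alpha<1$ and $[G]_\alpha\le1$. With $F_{i,r}=\partial_iS_{r/2}G$, we have
$$G=S_1G-\frac12\int_0^1\Delta S_rG\,dr,\qquad\Delta S_rG=\sum_i\partial_iN_{r/2}*F_{i,r},$$
and the integral converges uniformly. The kernel $\partial_iN_{r/2}$ has zero mean, and $\int|e|^\alpha|\partial_iN_{r/2}(e)|\,de\le Cr^{(\alpha-1)/2}$. By (2.3),
$$[F_{i,r}]_0\le Cr^{(\alpha-1)/2},\qquad[F_{i,r}]_2\le Cr^{(\alpha-3)/2}.$$
Thus (2.6) gives $|\mathcal E(\Delta S_rG)|\le Cr^{\alpha-1}\min(h,h^2/r)$. The integral of this over $(0,1)$ is at most $Ch^{1+\alpha}$. Finally, $|\mathcal E(S_1G)|\le Ch^2$ by proposition 2.3.

**Step 3.** Let $\alpha=1$ and $[G]_1\le1$. Let $\bar G(t)$ be the spatial mean of $G$, and set $F_i=\partial_i\Delta^{-1}(G-\bar G)$. Then $G=\bar G+\sum_i\partial_iF_i$. Since $\Delta F_i=\partial_iG$, we have $[F_i]_2\le C$. Dividing (2.6) by $|e|$ and letting $e\to0$ along the $i$-th axis gives $|\mathcal E(\partial_iF_i)|\le Ch^2$. Proposition 2.3 gives $|\mathcal E(\bar G)|\le Ch^2$. ∎

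## §3. Minimal characteristics and Hamilton-Jacobi

The potential energy becomes linear when we look at two independent particles.

**Definitions.** On $\mathbf T\times\mathbf T^{2p}$ we set
$$\Gamma(t,x,x')=\tfrac12[V(t,x)+V(t,x')+W(x-x')],$$
so that $[\Gamma]_\alpha\le C$. For a pair of paths we set
$$B=\int_{-m}^0\Gamma(t,X_t,X'_t)\,dt,\qquad B_n=\int\Gamma^n(t,X_t,X'_t)\,d\tau_n(t).$$
Then $J(Q)=H(Q|R_\mu)-E_{Q\otimes Q}B$ and $J_n(Q)=H(Q|R_\mu)-E_{Q\otimes Q}B_n$.

**Lemma 3.1.** *For $Q\in\mathcal A_\mu$ these expectations converge absolutely, and*
$$J(Q),\ J_n(Q)\ge\tfrac12H(Q|R_\mu)-Cm.\tag{3.1}$$
*The functions $E_{Q\otimes Q}B$, $E_{Q\otimes Q}B_n$ and $\mathcal P_n(0,Q_0)$ are weakly continuous on every sublevel set of $H(\cdot|R_\mu)$.*

**Proof.** Let $\bar B=\int|\Gamma(t,X_t,X_t')|\,dt$. By (2.2) and the Markov property, $\log E_{R_\mu\otimes R_\mu}e^{\lambda\bar B}\le C_\lambda m$. The entropy of $Q\otimes Q$ is $2H(Q|R_\mu)$, so (1.1) with $\lambda=4$ gives (3.1).

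Let $Q^j\to Q$ weakly, with entropies at most $M$. The densities of $Q^j\otimes Q^j$ are uniformly integrable, so they converge weakly in $L^1(R_\mu\otimes R_\mu)$. Hence expectations of bounded Borel functions converge. Moreover, by (1.1),
$$E_{Q^j\otimes Q^j}[\bar B1_{\bar B>r}]\le\lambda^{-1}\big(2M+\log E_{R_\mu\otimes R_\mu}e^{\lambda\bar B1_{\bar B>r}}\big).$$
This is small uniformly in $j$ if we choose first $\lambda$ and then $r$ large. The argument for $B_n$ is the same. ∎

Consequently each functional of lemma 1.2 attains its infimum, provided that the infimum is not $+\infty$ and $U$ is lower semicontinuous. This includes the problems with prescribed final marginal.

We now linearize at $Q\in\mathcal A_\mu$. For $J$, let $\tau$ be Lebesgue measure and $\Phi(t,\cdot)=P^{Q_t}(t,\cdot)$. For $J_n$, let $\tau=\tau_n$ and take the same $\Phi$, with $V,W$ replaced by $S_hV,S_{2h}W$ if $\alpha<0$. In both cases $\|\Phi(t,\cdot)\|_\alpha\le C$. On each interval $[j,j+1]$ with $j$ an integer, $(\Phi,\tau)$ is a weight whose constant does not depend on $Q$ or $n$. Set
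$$A=\int\Phi(t,X_t)\,d\tau(t),\qquad I(Q')=H(Q'|R_\mu)-E_{Q'}A,$$
where the integral is over $[-m,0]$.

Let $Q'\in\mathcal A_\mu$ and $Q^\epsilon=(1-\epsilon)Q+\epsilon Q'$. Since $H$ is convex, the potential energy is quadratic and $W$ is even,
$$J(Q^\epsilon)\le J(Q)+\epsilon[I(Q')-I(Q)]+O(\epsilon^2).\tag{3.2}$$
The same holds for $J_n$.

**Proposition 3.2.** *Suppose that $Q$ minimizes $J$, or $J_n$, among the elements of $\mathcal A_\mu$ with the same final marginal. Then, with the corresponding $A$,*
$$\frac{dQ}{dR_\mu}=\exp\{\bar f(X_{-m})+A-f(X_0)\},\tag{3.3}$$
*where $\bar f$ is bounded and $0<\int e^{-f}dx<\infty$.*

**Proof.** Let $\nu=Q_0$. By (3.2), $Q$ minimizes $I$ among the measures with final marginal $\nu$. Since $H(\nu|S_m\mu)<\infty$, $\nu$ has a density $\varrho$ with $\int\varrho|\log\varrho|\,dx<\infty$.

By (2.2) and the Markov property, the kernel
$$k(x,y)=\Theta_m(y-x)\,E[e^A|X_{-m}=x,X_0=y]$$
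lies between two positive constants. For such a Borel kernel the Schrödinger system is solvable [4]: there are bounded Borel functions $\bar f,\tilde f$ such that $e^{\bar f(x)+\tilde f(y)}k(x,y)\,d\mu(x)d\nu(y)$ has marginals $\mu$ and $\nu$.

Set $f=-\tilde f-\log\varrho$, and let $Q^*$ have the density on the right side of (3.3). Its endpoint marginals are $\mu$ and $\nu$. It belongs to $\mathcal A_\mu$, because $f\in L^1(\nu)$ and $E_{Q^*}|A|<\infty$ by (2.2). For every competitor $Q'$,
$$I(Q')+\int f\,dQ'_0=H(Q'|Q^*)+\int\bar f\,d\mu.\tag{3.4}$$
Since $Q'_0=\nu$ is fixed, $Q^*$ is the only minimizer of $I$. Thus $Q=Q^*$. ∎

**Lemma 3.3.** *Suppose that $Q\in\mathcal A_\mu$ has the form (3.3), with $\tau$ Lebesgue measure and $\Phi=P^{Q_t}$. Define $u=-\log\psi$ by the Brownian expectation*
$$\psi(t,x)=E\big[e^{\int_t^0\Phi(r,X_r)dr-f(X_0)}\,\big|\,X_t=x\big].$$
*Then $u$ solves (HJ) with $\rho_t=Q_t$, and the drift of $Q$ is $-\nabla u(t,X_t)$.*

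**Proof.** By (2.2), $\psi$ lies between two positive constants on $[-m,-\epsilon]\times\mathbf T^p$. Reversing time and expanding the exponential, we get
$$\|\psi(t,\cdot)-S_{|t|}e^{-f}\|_{L^1}\le\|e^{-f}\|_{L^1}\sum_{k\ge1}(C|t|^{1-a})^k$$
for small $|t|$. This gives the final condition.

The Markov property gives Duhamel's formula
$$\psi(t)=S_{t'-t}\psi(t')+\int_t^{t'}S_{r-t}(\Phi\psi)(r)\,dr,\qquad t<t'<0.$$
On $[-m,-\epsilon]$ the function $F=(\Phi\psi)(t,\cdot)$ is bounded in $H^{-1}$, because $a<1$ and
$$\|F\|_{H^{-1}}^2\le C\|F\|_{L^1}\int_0^\infty e^{-r}\|S_r|F|\|_\infty\,dr.$$
The energy estimate for the heat equation now gives $\nabla\psi\in L^2([-m,-\epsilon]\times\mathbf T^p)$.

The functions $u^\eta=-\log S_\eta\psi$ are smooth in space and Lipschitz in time there, and
$$\partial_tu^\eta+\tfrac12\Delta u^\eta-\tfrac12|\nabla u^\eta|^2=\frac{S_\eta(\Phi\psi)}{S_\eta\psi}.$$
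As $\eta\to0$, the right side tends to $\Phi$ in $L^1$, and $\nabla u^\eta\to\nabla u$ in $L^2$. This proves (HJ).

Apply Itô's formula to $u^\eta$ under $R_\mu$ on an interval $[t,t']\subset(-m,0)$. The marginals of $R_\mu$ have bounded densities there, so we can let $\eta\to0$. We find that the density process of $Q$,
$$Z_t=\exp\Big\{\bar f(X_{-m})+\int_{-m}^t\Phi(r,X_r)\,dr-u(t,X_t)\Big\},$$
satisfies
$$\frac{Z_{t'}}{Z_t}=\exp\Big\{-\int_t^{t'}\nabla u\cdot dX-\frac12\int_t^{t'}|\nabla u|^2dr\Big\}.$$
Girsanov's theorem identifies the drift. ∎

**End of the proof of theorem 1.** Point 1) follows from lemmas 1.1, 1.2 and 3.1.

For 2), note that $\Lambda^{m'}U$ is bounded from below by (3.1). Admissible pairs can be restricted and concatenated, their action is additive, and $V$ is 1-periodic. The semigroup property follows.

For 3), let $(\rho,Y)$ be minimal. Lemma 1.1 gives a minimal characteristic $Q$ with marginals $\rho_t$. By proposition 3.2 and lemma 3.3, the pair $(\rho,-\nabla u)$ is admissible and has kinetic energy $H(Q|R_\mu)$, so it is minimal too. For fixed $\rho$, the admissible fields form an affine space on which the kinetic energy is strictly convex. Hence $Y=-\nabla u$.

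For 4), note that $d_1(Q_0^\epsilon,Q_0)=\epsilon\,d_1(Q'_0,Q_0)$. Minimality and (3.2) therefore give, for every $Q'\in\mathcal A_\mu$,
$$I(Q)\le I(Q')+Ld_1(Q'_0,Q_0)=\max_{f\in\mathcal K}\Big[I(Q')+\int f\,d(Q'_0-Q_0)\Big].$$
Here $\mathcal K$ is the compact convex set of $L$-Lipschitz functions vanishing at the origin. The bracket is real valued, convex in $Q'$, and affine and continuous in $f$. Under these conditions Ky Fan's theorem [6] says that $\inf_{Q'}\max_f=\max_f\inf_{Q'}$.

Thus there is one $f\in\mathcal K$ for which $Q$ minimizes $I(Q')+\int f\,dQ'_0$ on all of $\mathcal A_\mu$. Use this $f$ in (3.3) to define $Q^*$, choosing $\bar f$ so that the initial marginal is $\mu$. Then (3.4) holds on all of $\mathcal A_\mu$, so $Q=Q^*$. We conclude as in 3). ∎

**Observation.** In [2] the infimum is over Lipschitz fields. Under the hypotheses of that paper this gives the same value. Indeed, point 4) and the formula for $\psi$ show that the optimal field is bounded, and Lipschitz away from $t=0$, so it suffices to cut it off near $t=0$. The larger class is needed for attainment: if $V=W=0$ and $U(\nu)=\int f\,d\nu$ with $f$ Lipschitz but not $C^{1,1}$, the only optimal field is not Lipschitz.

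## §4. Convergence of the scheme

**Lemma 4.1.** *If $Q$ is as in proposition 3.2, for either functional, then $|J_n(Q)-J(Q)|\le C\varepsilon_{m,n}$.*

**Proof.** Let $D_j$ be the quadrature error on $[j,j+1]$ in dimension $2p$. Then
$$J_n(Q)-J(Q)=\sum_{j=-m}^{-1}E_{Q\otimes Q}D_j(\Gamma).\tag{4.1}$$
The measure $Q\otimes Q$ has the form (3.3) on $\mathbf T^{2p}$, with potential $\tilde\Phi(t,x,x')=\Phi(t,x)+\Phi(t,x')$. Its functional $A$ is the sum of the functionals $A_j$ of the unit intervals.

By the Markov property, given the positions at times $j$ and $j+1$, the path between them is a Brownian bridge reweighted by $e^{A_j}/E^{xy}e^{A_j}$. By proposition 2.3 and (2.2), each term of (4.1) is at most $Ch^{1+\alpha/2}$ in absolute value. This proves the lemma for $\alpha\le0$.

Now let $\alpha>0$ and $\alpha'=\min(\alpha,1)$. We keep the preceding bound for the first and last intervals. Let $k_j(x,y)=\Theta_1(y-x)E^{xy}e^{A_j}$. If $\mathsf w$ is the Euclidean bridge from $0$ to $0$, then
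$$k_j(x,y)=\sum_{z\in\mathbf Z^{2p}}N_1(y+z-x)\,E\exp\int\tilde\Phi\big(j+t,(1-t)x+t(y+z)+\mathsf w_t\big)\,d\tau(t),$$
with the integral over $[0,1]$. Hence $\|k_j\|_{\alpha'}\le C$ and $k_j\ge C^{-1}$.

For $-m<j<-1$, the law of the path on $[j,j+1]$ has density $\varphi(X_j)e^{A_j}\psi(X_{j+1})$ with respect to Brownian motion with uniform initial law. Here
$$\varphi(y)=\int k_{j-1}(x,y)\,d\eta(x),\qquad\psi(x)=\int k_{j+1}(x,y)\,d\eta'(y)$$
for some finite positive measures $\eta,\eta'$. Normalize $\eta'$ to be a probability. Since the total mass is one, $\eta$ then has mass at most $C$. Thus $\|\varphi\|_{\alpha'},\|\psi\|_{\alpha'}\le C$. By proposition 2.4, the $j$-th term of (4.1) is at most $Ch^{1+\alpha'}=Ch^\beta$ in absolute value. ∎

**Proof of points 1), 3) and 4) of theorem 2.**

**Step 1.** Let $c(\nu)$ and $c_n(\nu)$ be the infima of $J$ and $J_n$ on $\{Q\in\mathcal A_\mu:Q_0=\nu\}$. If this set is empty, both are $+\infty$. Otherwise both are attained. Testing each functional on a minimizer of the other and using lemma 4.1, we get
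$$|c_n(\nu)-c(\nu)|\le C\varepsilon_{m,n}.$$
Adding $U(\nu)$ and taking the infimum over $\nu$ proves the first estimate in (2). The second follows from $|\hat J_n-J_n|\le Ch^{1-a}$.

**Step 2.** We prove 3). Existence was noted after lemma 3.1. Write $\mathcal J(Q)=J(Q)+U(Q_0)$. A minimal characteristic $Q^n$ of either scheme minimizes $J_n$ for its own final marginal. By lemma 4.1 and step 1,
$$\mathcal J(Q^n)\le\min\mathcal J+C\varepsilon_{m,n},\tag{4.2}$$
with an extra $C/n$ for the uncorrected scheme.

By lemma 3.1, every subsequence has a further subsequence converging weakly to a minimizer $Q$. Along it the potential energy converges. The entropy and $U$ are lower semicontinuous and their sum converges to its value at $Q$. Hence $H(Q^n|R_\mu)\to H(Q|R_\mu)$.

We now use the identity
$$(1-\epsilon)H(Q|R_\mu)+\epsilon H(Q'|R_\mu)-H(Q^\epsilon|R_\mu)=(1-\epsilon)H(Q|Q^\epsilon)+\epsilon H(Q'|Q^\epsilon).\tag{4.3}$$
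Take $Q'=Q^n$ and $\epsilon=\frac12$. The left side tends to zero by lower semicontinuity. Pinsker's inequality gives convergence in total variation.

In the convex case, $\mathcal J-H(\cdot|R_\mu)$ is convex. For a minimizer $Q$, (4.3) then gives
$$0\le\mathcal J(Q^\epsilon)-\mathcal J(Q)\le\epsilon\big[\mathcal J(Q')-\mathcal J(Q)-H(Q'|Q^\epsilon)\big].$$
Dividing by $\epsilon$ and letting $\epsilon\to0$, we get $H(Q'|Q)\le\mathcal J(Q')-\mathcal J(Q)$. This implies uniqueness and, with (4.2), the entropy estimate.

**Step 3.** We prove 4). For $\alpha>0$ and $m$ fixed, $\varepsilon_{m,n}=o(h)$. Set $F(Q)=\frac12[\mathcal P(0,Q_0)-\mathcal P(0,\mu)]$. Let $Q$ be minimal for (1) and $Q^n$ for $\hat\Lambda_n^m$. Lemma 4.1, applied to both, gives
$$\Lambda^mU(\mu)+hF(Q^n)-o(h)\le\hat\Lambda_n^mU(\mu)\le\Lambda^mU(\mu)+hF(Q)+o(h).$$
The function $F$ is continuous, and the limit points of $Q^n$ are minimal for (1). Both assertions follow. ∎

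For $V=\cos2\pi x_1$, $W=0$ and $\mu=\delta_0$, the limit in 4) is strictly negative, because $Q_0$ has a density. So the term $\frac1n$ in (2) cannot be removed.

## §5. Optimality of the rates

In this section $W=0$ and $V$ does not depend on time. The letter $c$ denotes positive constants independent of $m$ and $n$.

**Lemma 5.1.** *If $-\min(p,2)<\alpha\le2$, there is $V\in\mathcal C^\alpha$, analytic if $\alpha=2$, such that for all $n$*
$$\Lambda^1_n0(\delta_0)-\Lambda^10(\delta_0)\ge cn^{-1-\alpha/2}.$$

**Proof.** We shift time to $[0,1]$, and write $E$ for the expectation of Brownian motion starting at $0$.

**Step 1.** We find $V_0\in\mathcal C^\alpha$ such that $ED(V_0)$ has a sign independent of $n$ and $|ED(V_0)|\ge ch^{1+\alpha/2}$. Set $g(t)=S_tV_0(0)$.

For $\alpha=2$, take $V_0=\cos2\pi x_1$. Then $g''\ge c$, and so $-ED(V_0)=\int k_hg''dt\ge ch^2$.

For $\alpha=0$, take the indicator of $\{0\le x_1\le\frac12\}$. Then $g(0)=1$ and $g(t)=\frac12$ for $t>0$, so $ED(V_0)=-h/4$.

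In the remaining cases take
$$V_0=\int_0^1r^{(p+\alpha)/2-1}\Theta_r\,dr.$$
This function is smooth away from the origin. Near the origin it is a multiple of $|x|^\alpha$ plus a smooth function, so $V_0\in\mathcal C^\alpha$. From $\Theta_t(0)=\sum_ke^{-2\pi^2|k|^2t}$ we see that $g$ is decreasing and convex. Keeping only $r\le t$ in the integral, we also get
$$-g'(t)\ge ct^{\alpha/2-1},\qquad g''(t)\ge ct^{\alpha/2-2}\qquad(0<t\le1).$$
If $\alpha>0$, then $-ED(V_0)\ge\int_0^hk_hg''dt\ge ch^{1+\alpha/2}$. If $\alpha<0$, the trapezoidal rule is applied to $g(\cdot+h)$. By monotonicity every cell gives a nonnegative contribution, and the first gives at least $\int_0^h[g(t)-g(h)]dt\ge ch^{1+\alpha/2}$.

**Step 2.** Take $V=\epsilon V_0$, and write $D=D(V_0)$ and $A_n=\int V_0^n(X_t)\,d\tau_n$. By the Gibbs variational principle and Jensen's inequality,
$$\Lambda_n^10(\delta_0)-\Lambda^10(\delta_0)=\log\frac{Ee^{\epsilon(A_n+D)}}{Ee^{\epsilon A_n}}\ge\frac{\epsilon E[De^{\epsilon A_n}]}{Ee^{\epsilon A_n}}.$$
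Proposition 2.3 for complex $\epsilon$ and Cauchy's estimate give
$$|E[De^{\epsilon A_n}]-ED|\le C|\epsilon|h^{1+\alpha/2}\qquad(|\epsilon|\le1).$$
The denominator is bounded by (2.2). It suffices to fix a small $\epsilon$ with the sign of $ED$. ∎

**Lemma 5.2.** *Let $V$ be continuous with $|V|\le K$, and use the scheme without smoothing. There are $\mu$ and a continuous linear $U$ such that, with $c=c(p,K)$,*
$$\Lambda^mU(\mu)-\Lambda^m_nU(\mu)\ge c\,\frac m{n^2}\sum_{|k|^2\le n}|k|^2|\hat V(k)|^2.$$

**Proof.** Let $\phi>0$ be the principal eigenfunction of $\frac12\Delta+V$, with eigenvalue $\lambda$ and $\int\phi^2dx=1$. The Feynman-Kac formula gives $C^{-1}\le\phi\le C$. Take $\mu=\phi^2dx$ and $U(\nu)=-\int\log\phi\,d\nu$. By (3.4), the minimal characteristic is the stationary Markov measure
$$Q=\frac{\phi(X_0)}{\phi(X_{-m})}\,e^{\int_{-m}^0(V(X_t)-\lambda)dt}R_\mu.$$

Let $Q'$ have the same law as $Q$ at the grid times, with Brownian bridges in between. The potential energies in $J(Q)$ and $J_n(Q')$ both equal $m\int V\,d\mu$. Therefore
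$$\Lambda^mU(\mu)-\Lambda_n^mU(\mu)\ge H(Q|R_\mu)-H(Q'|R_\mu).$$
Let $F=\int_0^hV(X_t)\,dt$. By the chain rule, the right side is $mn$ times the average of $H(e^FR/Z\,|\,R)$. Here $R$ is a Brownian bridge of duration $h$, $Z=E_Re^F$, and the average is over the law of the endpoints under $Q$.

This entropy equals $\int_0^1\theta\operatorname{Var}_\theta(F)\,d\theta$, where the variance is taken for $R$ tilted by $e^{\theta F}$. Since $|F|\le K$, it is at least $c\operatorname{Var}_R(F)$. Moreover, the law of the endpoints dominates $c\,\Theta_h(y-x)\,dx\,dy$.

Write $X_t=x+\mathsf b_t$, with $x$ uniform and $\mathsf b$ a Brownian motion in $\mathbf R^p$. Conditioning on more variables reduces the mean variance. By this fact, Parseval's identity and scaling, the average entropy is at least
$$c\,E\operatorname{Var}(F|x,\mathsf b_h)=c\,h^2\sum_k|\hat V(k)|^2v(\sqrt h|k|),$$
where
$$v(r)=E\operatorname{Var}\Big(\int_0^1e^{2\pi ir\mathsf b^1_t}dt\,\Big|\,\mathsf b_1^1\Big).$$
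The function $v$ is continuous. It is positive for $r>0$, since the integral is a continuous nonconstant functional of the bridge. Also $v(r)/r^2\to\pi^2/3$ as $r\to0$. Hence $v(r)\ge cr^2$ on $[0,1]$, and the lemma follows. ∎

**End of the proof of theorem 2.** After lemma 5.1, it remains to show that $\beta$ cannot be increased. Since $m$ is arbitrary, it suffices to bound the error per unit time from below.

For $\alpha\ge0$, lemma 5.2 gives the lower bound $cmn^{-\beta}$ with the following potentials:

- $V=\cos2\pi x_1$ if $1\le\alpha\le2$;
- $V=\sum_{j\ge0}2^{-\alpha j}\cos(2\pi2^jx_1)$ if $0<\alpha<1$;
- $V=\cos(2\pi\lfloor\sqrt n\rfloor x_1)$ if $\alpha=0$.

The last example and the next one depend on $n$. This is allowed, because the constant in (2) is uniform on bounded sets of potentials.

Let $-\min(p,2)<\alpha<0$. Fix $\epsilon>0$ and an integer $N$ with $\epsilon N>1+2\epsilon$. Let $\eta=\partial_1^N\eta_0$, with $0\ne\eta_0\in C_c^\infty(B(0,\frac12))$. Set
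$$r=h^{1/2+\epsilon},\qquad l=\lfloor r^{-1-\alpha/p}\rfloor,\qquad V(x)=r^\alpha\sum_{z\in l^{-1}\mathbf Z^p}\eta\Big(\frac{x-z}r\Big).$$
The supports are disjoint, and $(rl)^p$ is comparable to $r^{-\alpha}$. Considering separately $s\le r$, $r\le s\le1/l$ and $1/l\le s\le1$, we get $\int_{B(x,s)}|V|\le Cs^{p+\alpha}$. Hence $\|V\|_\alpha\le C$. Moreover,
$$\int V=0,\qquad\int V^2\ge cr^\alpha,\qquad\int|\nabla V|^2\le Cr^{\alpha-2},\qquad\|S_hV\|_\infty\le Cr^\alpha h^{\epsilon N}=o(r^{2+\alpha}).$$

For every smooth $\phi>0$, the stationary pair $\rho=\phi^2/\int\phi^2$, $Y=\nabla\phi/\phi$ is admissible. Therefore
$$\Lambda^m0(\rho)\le m\,\frac{\int(\frac12|\nabla\phi|^2-V\phi^2)\,dx}{\int\phi^2dx}.\tag{5.1}$$
Taking $\phi=1+\theta r^2V$ with a small fixed $\theta>0$, we get $\Lambda^m0(\rho)\le-cmr^{2+\alpha}$. On the other hand, $\Lambda_n^m0\ge-m\|S_hV\|_\infty$. For large $n$ the error is thus at least $cmn^{-(1+2\epsilon)\beta}$. Since $\epsilon$ is arbitrary, point 2) follows. ∎

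**Observation.** The range of $\alpha$ cannot include $-2$. For $p\ge3$, the potential $V=\lambda|x|^{-2}$ has finite norm when we put $\alpha=-2$ in the definition. If $\lambda>(p-2)^2/8$, then (5.1) and the optimality of the constant in Hardy's inequality show that $\Lambda^m0$ is not bounded from below.

The smoothing for $\alpha<0$ cannot be omitted either. Take $V=|x|^\alpha$, $U=0$ and $mn\ge2$. Sending all the mass uniformly into $B(0,r)$ at the first step costs at most $p\log\frac1r+C_n$, and gains at least $hr^\alpha$ at the second. Letting $r\to0$, the unsmoothed scheme has value $-\infty$.
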